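\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator\init{init}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Tr{Tr}
\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\newcommand\pj{\draw (-.5,0) arc (-90:0:.5);}
\newcommand\pr{\draw (0,-.5) arc (180:90:.5);}
\newcommand\ph{\draw (-.5,0) -- (.5,0);}
\newcommand\pv{\draw (0,-.5) -- (0,.5);}
\newcommand\cell[2]{\begin{scope}[shift={(#1)}]
  \draw[gray] (-.5,-.5) rectangle (.5,.5);
  \begin{scope}[very thick,blue]#2\end{scope}\end{scope}}
\newcommand\tile[1]{\begin{tikzpicture}[baseline=-.6ex,scale=.5]\cell{0,0}{#1}\end{tikzpicture}}
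\newcommand\twobytwo[4]{\begin{tikzpicture}[baseline=-.6ex,scale=.6]
  \cell{0,.5}{#1}\cell{1,.5}{#2}\cell{0,-.5}{#3}\cell{1,-.5}{#4}\end{tikzpicture}}

\title[A short proof of the generic pipe dream formula]
{A short proof of the generic pipe dream formula for lower-upper varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Knutson and Zinn-Justin expressed the equivariant class of a {\em lower-upper
variety} $E_w$ as a sum over {\em generic pipe dreams}. We give a short proof
that uses neither the Yang--Baxter equation nor divided differences.
By the implicit function theorem, each generic pipe dream contributes a
component to a degeneration of $E_w$. B\'ezout's theorem and a classical count
leave no room for anything else. The same argument proves their degeneration
theorem, and recovers Knutson's description of the lower-upper scheme.
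\end{abstract}

\maketitle

\section{Generic pipe dreams}\label{sec:GPD}

Following \cite{KZJ24}, we work with seven tiles, sorted into three kinds:
\[
\underbrace{\tile{\ph\pv}\quad\tile{\ph}\quad\tile{\pv}}_{\text{\defn{straight}}}
\qquad\qquad
\underbrace{\tile{\pj\pr}\quad\tile{\pj}\quad\tile{\pr}}_{\text{\defn{turning}}}
\qquad\qquad
\underbrace{\tile{}}_{\text{\defn{blank}}}
\]
A \defn{generic pipe dream}, or \defn{GPD}, is a tiling of the $n\times n$
square in which the pipes join up, every edge of the West and North sides meets
a pipe, and no edge of the South and East sides does. Squares are indexed like
matrix entries. For $w\in\mathcal S_n$, let $GPDs(w)$ consist of those GPDs in
which the pipe entering row $i$ leaves by column $w(i)$, for every $i$.

Label an edge $i$ if it meets the pipe that entered in row $i$, and $0$ if it
meets no pipe. Pipes travel only North and East, so none enters a tile twice.
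Hence a nonblank tile has {\em distinct} West and South labels $(a,b)$. Its East
and North labels are $(a,b)$ if it is straight, and $(b,a)$ if it is turning.

The \defn{GPD polynomial} of $w$ is $G_w:=\sum_{\delta\in GPDs(w)}wt(\delta)$, where
\[
wt(\delta):=\prod_{i,j=1}^n
\begin{cases}
A+x_i-y_j&\text{if the tile at $(i,j)$ is straight,}\\
B-x_i+y_j&\text{if it is blank,}\\
A+B&\text{if it is turning.}
\end{cases}
\]
Write $\tau(\delta)$ for the number of turning tiles. At $x_\bullet=y_\bullet=0$
and $A=B=1$, the weight of $\delta$ becomes $2^{\tau(\delta)}$.

We need a single enumerative fact, and it ignores the connectivity of the pipes.
It belongs to the family of $2$-enumerations of alternating sign matrices
\cite{MRR83,Tok88}. The proof below is the classical summation over monotone
triangles (compare \cite{MRR83,EKLP92}), adapted to these weights.

\begin{Lemma}\label{lem:count}
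$\displaystyle\sum_{w\in\mathcal S_n}\ \sum_{\delta\in GPDs(w)}2^{\tau(\delta)}=2^{n^2}$.
\end{Lemma}

\begin{proof}
For $s=(s_1<\dots<s_m)$, let $Z_m(s)$ be the sum of $2^\tau$ over the tilings of
the bottom $m$ rows, with the West, South and East sides as in a GPD, whose
pipes leave the top in columns $s$. Put $g_a(z)=z^a/a!$. We show by induction that
\[
Z_m(s)=2^{m^2}\Delta_m(s),\qquad\text{where}\quad
\Delta_m(s):=\det\big(g_a(s_k)\big)_{0\le a<m,\ 1\le k\le m}
=\prod_{k<l}\frac{s_l-s_k}{l-k}.
\]
The case $m=1$ is clear, and $s=(1,\dots,n)$ is the lemma.

Let pipes enter the top row from below in columns $r_1<\dots<r_{m-1}$. That row
can be tiled exactly when $s_k\le r_k\le s_{k+1}$ for all $k$, and the occupied
edges are then determined. In column $r_k$ we find \tile{\ph\pv} or \tile{\pj\pr}
if $r_k=s_k$, the tile \tile{\pv} if $r_k=s_{k+1}$, and \tile{\pr} otherwise.
The row has one more \tile{\pj} than it has \tile{\pr}. So it contributes
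$2\prod_k\phi_k(r_k)$, where $\phi_k$ equals $3$ at $s_k$, $1$ at $s_{k+1}$,
and $4$ in between.

Choose polynomials $h_a$ with $h_a(z+1)-h_a(z)=3g_a(z)+g_a(z+1)$. Then $h_a$ is
$4g_{a+1}$ plus lower terms, and
$\sum_{z=s_k}^{s_{k+1}}\phi_k(z)g_a(z)=h_a(s_{k+1})-h_a(s_k)$.
Since $\Delta_{m-1}(r)$ vanishes when two entries of $r$ agree, we may sum over
the $r_k$ independently, and multilinearity gives
\[
\sum_r\Delta_{m-1}(r)\prod_k\phi_k(r_k)
=\det\big(h_a(s_{k+1})-h_a(s_k)\big)_{0\le a<m-1,\ 1\le k<m}
=4^{m-1}\Delta_m(s).
\]
(For the last step, put a row of $1$s on top of the matrix $(h_a(s_k))$ and take
differences of adjacent columns.) Finally, $2\cdot4^{m-1}\cdot2^{(m-1)^2}=2^{m^2}$.
\end{proof}

\begin{Example}
For $n=2$ there are two GPDs for $w=12$ and one for $w=21$,
\[
\twobytwo{\pj}{\pv}{\ph}{\pj}\qquad
\twobytwo{\pj\pr}{\pj}{\pj}{}\qquad\qquad\qquad
\twobytwo{\ph\pv}{\pj}{\pj}{}
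\]
and $4+8+4=2^4$. The last one gives $G_{21}=(A+B)^2(A+x_1-y_1)(B-x_2+y_2)$.
\end{Example}

\section{Lower-upper varieties}\label{sec:LU}

Let $V:=(Mat_{n\times n})^2$, over $\CC$. The \defn{lower-upper scheme} of
\cite{Kn05} is
\[
E:=\{(X,Y)\in V\colon XY\text{ lower triangular},\ YX\text{ upper triangular}\}.
\]
It is preserved by the lower and upper triangular groups $B_-\times B_+$, acting by
$(b,c)\cdot(X,Y)=(bXc^{-1},cYb^{-1})$, and by the torus $(\CC^\times)^2$ that
scales $X$ and $Y$ separately. Call a vector \defn{generic} if its entries are
distinct and nonzero. The \defn{lower-upper variety} $E_w$ is the closure of
\[
E_w^\circ:=\{(X,Y)\in E\colon \diag(XY)\text{ generic},\
(YX)_{w(i)w(i)}=(XY)_{ii}\text{ for all }i\}.
\]

Here is what we need to know about $E_w$, all of it from \cite{Kn05}.
Given a point of $E_w^\circ$, a unique pair of unipotent elements $(b,c)$ makes
both $XY$ and $YX$ diagonal. As $X$ intertwines these two matrices, the point
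becomes $(D_1w,\,w^{-1}D_2)$ with $D_1,D_2$ diagonal and $\diag(D_1D_2)$ generic;
the matrix $w$ has its $1$s at $(i,w(i))$. So $E_w$ is the closure of
$(B_-\times B_+)\cdot\{(w,w^{-1}D)\colon D\text{ diagonal}\}$, and is irreducible
of dimension $n^2+n$. Since $XY$ and $YX$ have the same eigenvalues, the
$E_w^\circ$ partition the open part of $E$ where $\diag(XY)$ is generic, and each
is closed in it. Hence the $E_w$ are distinct irreducible components of $E$.

B\'ezout's theorem, in the form \cite[example 12.3.1]{Ful98}, says that the
degrees of the irreducible components of an intersection of projective
hypersurfaces add up to at most the product of the degrees of the hypersurfaces.
As $E$ is cut out by $n^2-n$ quadrics,
\begin{equation}\label{eq:bezout}
\sum_{w\in\mathcal S_n}\deg E_w\le 2^{n^2-n}.
\end{equation}

Classes equivariant for $B_-\times B_+\times(\CC^\times)^2$ are computed on its
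maximal torus $T$. They are the multidegrees
$[Z]\in\ZZ[x_1,\dots,x_n,y_1,\dots,y_n,A,B]$ for the weights
\[
wt(X_{ij})=A+x_i-y_j,\qquad wt(Y_{ji})=B-x_i+y_j.
\]
We use their standard properties \cite[chapter 8]{MS05}. The class $[Z]$ is
additive over the top-dimensional components of $Z$, counted with multiplicity.
It is unchanged by Gr\"obner degeneration. Cutting by a homogeneous
nonzerodivisor multiplies it by the weight of that equation. At
$x_\bullet=y_\bullet=0$, $A=B=1$, the class of $Z\subseteq V$ becomes $\deg Z$.

\begin{Theorem}[{\cite[theorem 4]{KZJ24}}]\label{thm:class}
For every $w\in\mathcal S_n$, the $(B_-\times B_+\times(\CC^\times)^2)$-equivariant
class of $E_w$ is $[E_w]=(A+B)^{-n}G_w$.
\end{Theorem}

We will prove this together with its geometric refinement. For $\eps\in\CC^\times$,
let $\rho_\eps\colon V\to V$ multiply each $X_{ij}$ by $\eps^{ij}$ and each
$Y_{ji}$ by $\eps^{-ij}$. The Gr\"obner degeneration $\init E_w$ is the fiber over
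$\eps=0$ of the closure of
$\{(p,\eps)\in V\times\CC^\times\colon\rho_\eps(p)\in E_w\}$.

Introduce $n$ further coordinates $t=(t_1,\dots,t_n)$, each of weight $A+B$, and
set $t_0:=0$. For a GPD $\delta$, let $\widetilde F_\delta\subseteq V\times\CC^n$
be defined by one equation per square $(i,j)$:
\begin{equation}\label{eq:F}
\begin{cases}
X_{ij}=0&\text{if the tile is straight,}\\
Y_{ji}=0&\text{if it is blank,}\\
X_{ij}Y_{ji}=t_a-t_b&\text{if it is turning, with West label $a$ and South label $b$.}
\end{cases}
\end{equation}
Let $F_\delta$ be its projection to $V$, which will turn out to be an isomorphic copy.

\begin{Theorem}[{\cite[theorem 6]{KZJ24}}]\label{thm:degen}
Up to embedded components, $\init E_w$ is the reduced union of the $F_\delta$,
$\delta\in GPDs(w)$.
\end{Theorem}

The proof of theorem \ref{thm:class} sketched in \cite{KZJ24} shows that both
sides obey one divided difference recurrence, using \cite{KZJ14} for the classes
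and the Yang--Baxter equation for the polynomials. That proof is carried out in
\cite{KZJ25}, along with a harder one that establishes theorem \ref{thm:degen} by
degenerating row by row. The latter paper also treats rectangular matrices and
hybrid pipe dreams, which are not considered here. For $w=1$ there is a
shuffle algebra proof in \cite{GZJ21}.

The closest antecedent of our argument is the sketch of \cite[theorem 6]{KZJ24}.
From it we take the rescaling $\rho_\eps$, the varieties $F_\delta$, the fluxes of
\S\ref{ssec:flux}, and the cubic equations of \S\ref{ssec:cubic} together with
their initial terms. There the cubics serve to trap $\init E_w$ inside
$\bigcup F_\delta$, and theorem \ref{thm:class} is invoked to get equality.
We use them for the opposite containment. Once $t$ is made a free parameter, the
cubics become independent, so their solutions lift from $\eps=0$, and a trace
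identity (lemma \ref{lem:trace}) forces the lifts to lie in $E$. Completing a
containment by comparing degrees is a familiar device, used already in \cite{Kn05}.

\subsection{Fluxes}\label{ssec:flux}
Attach to each edge of the grid a function on $V\times\CC^n$, its \defn{flux}.
The West end of row $i$ has flux $t_i$, the South side has flux $0$, and the
four edges of the square $(i,j)$ satisfy
\[
\Phi_{\rm E}=\Phi_{\rm W}-X_{ij}Y_{ji},\qquad
\Phi_{\rm N}=\Phi_{\rm S}+X_{ij}Y_{ji}.
\]
Explicitly, $\Phi_{\rm W}=t_i-\sum_{l<j}X_{il}Y_{li}$ and
$\Phi_{\rm S}=\sum_{k>i}X_{kj}Y_{jk}$ at that square.

On $\widetilde F_\delta$, the equations \eqref{eq:F} say that a turning tile sends
the incoming fluxes $(t_a,t_b)$ to $(t_b,t_a)$, and that any other tile passes
them straight through. By induction from the Southwest corner, {\em an edge
labeled $a$ has flux $t_a$}. For $\delta\in GPDs(w)$, the East and North sides
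then give
\begin{equation}\label{eq:boundary}
(XY)_{ii}=t_i,\qquad (YX)_{jj}=t_{w^{-1}(j)}\qquad\text{on }\widetilde F_\delta.
\end{equation}

\begin{Lemma}\label{lem:F}
The $F_\delta\cong\widetilde F_\delta$ are distinct irreducible varieties of
dimension $n^2+n$, with classes $[F_\delta]=(A+B)^{-n}wt(\delta)$.
\end{Lemma}

\begin{proof}
Each fiber of $\widetilde F_\delta\to\CC^n$ is a product of $n^2$ plane curves.
So $\widetilde F_\delta$ is a complete intersection of dimension $n^2+n$, and
each of its components dominates $\CC^n$. Over generic $t$ the curves are lines
and smooth hyperbolas, and the family is trivial with fiber a product of copies
of $\CC$ and $\CC^\times$. Hence $\widetilde F_\delta$ is irreducible and
generically reduced, thus reduced. Its class is the product of the weights of the
equations \eqref{eq:F}, which is $wt(\delta)$.

By \eqref{eq:boundary}, $\widetilde F_\delta$ is the graph of $\diag(XY)$ over
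$F_\delta$. It is therefore cut from $F_\delta\times\CC^n$ by a regular sequence of
$n$ equations of weight $A+B$, giving $wt(\delta)=(A+B)^n[F_\delta]$. Finally,
the fluxes at a point with $t$ generic determine all the labels, hence $\delta$.
\end{proof}

\subsection{A cubic equation}\label{ssec:cubic}
Given $(X,Y,t)$, let $L$ be the lower triangular matrix that has diagonal $t$ and
agrees with $XY$ below the diagonal. Let $U$ be the upper triangular matrix that
agrees with $YX$ on and above the diagonal. Then $P:=L-XY$ is upper triangular,
$Q:=U-YX$ is strictly lower triangular, and we put
\[
f:=LX-XU=PX-XQ.
\]
The equations $P=Q=0$ say exactly that $(X,Y)\in E$ and $t=\diag(XY)$. They imply
$f=0$, and the following partial converse is the key to the proof.

\begin{Lemma}\label{lem:trace}
Let $(X,Y,t)$ be a zero of $f$ at which the $n^2$ differentials $df_{ij}$ are
linearly independent. If no diagonal entry of $YX$ is zero, then $(X,Y)\in E$ and
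$t=\diag(XY)$.
\end{Lemma}

\begin{proof}
If $Xv=0$, then $XUv=LXv=0$ and $Uv=Qv$. So the invertible matrix $U$ preserves
$\ker X$, and agrees on it with the nilpotent matrix $Q$. Hence $X$ is invertible.
It follows that $P=XQX^{-1}$ is nilpotent, and so {\em strictly} upper triangular
at our point.

Let $C:=QX^{-1}=X^{-1}P$, so that $XC=P$, $CX=Q$ and $CP=QC$. From
$df=dP\,X+P\,dX-dX\,Q-X\,dQ$ we get
\[
\Tr(C\,df)=\Tr(P\,dP)+\Tr\big((CP-QC)\,dX\big)-\Tr(Q\,dQ)=0,
\]
since $P\,dP$ and $Q\,dQ$ are strictly triangular. By independence $C=0$,
whence $P=Q=0$.
\end{proof}

\subsection{The degeneration}

\begin{Proposition}\label{prop:lift}
If $\delta\in GPDs(w)$, then $F_\delta\subseteq\init E_w$.
\end{Proposition}

\begin{proof}
Let $f^\eps_{ij}:=\eps^{-ij}f_{ij}(\rho_\eps(X,Y),t)$. Multiplying out $LX-XU$ gives
\[
f^\eps_{ij}=t_iX_{ij}
+\sum_{k<i,\ l>j}\eps^{(i-k)(l-j)}X_{il}Y_{lk}X_{kj}
-\sum_{k\ge i,\ l\le j}\eps^{(i-k)(l-j)}X_{il}Y_{lk}X_{kj}.
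\]
No exponent is negative. At $\eps=0$ the first sum disappears, and the second
keeps only its terms with $k=i$ or $l=j$. In terms of the fluxes at $(i,j)$,
\begin{equation}\label{eq:f0}
f^0_{ij}=X_{ij}\,\big(\Phi_{\rm W}-\Phi_{\rm S}-X_{ij}Y_{ji}\big).
\end{equation}
On $\widetilde F_\delta$ we have $\Phi_{\rm W}-\Phi_{\rm S}=t_a-t_b$, where $a,b$
are the West and South labels of the tile, so \eqref{eq:F} shows that $f^0$
vanishes there.

Take $(p,t)\in\widetilde F_\delta$ with $t$ generic and with $X_{ij}\ne0$ at every
blank tile; such points are dense. At a turning tile $X_{ij}\neq0$ too, because
$t_a\ne t_b$. Choose one coordinate per square: $z_{ij}:=X_{ij}$ if the tile is
straight, and $z_{ij}:=Y_{ji}$ otherwise. At $(p,t)$,
\[
\frac{\partial f^0_{ij}}{\partial z_{ij}}=
\begin{cases}
t_a-t_b&\text{if the tile is straight,}\\
-X_{ij}^2&\text{otherwise,}
\end{cases}
\]
which is nonzero. The only other squares whose coordinates occur in $f^0_{ij}$
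lie due West or due South of $(i,j)$. So if the squares are ordered by $j-i$, the
Jacobian $\partial f^0/\partial z$ is triangular, and hence invertible.

Fix $t$ and all the coordinates other than the $z_{ij}$. The implicit function
theorem gives an analytic arc $p(\eps)\in V$ with $p(0)=p$, along which
$f^\eps(p(\eps),t)=0$ and $\partial f^\eps/\partial z$ is invertible. For small
$\eps\ne0$, put $(X',Y'):=\rho_\eps(p(\eps))$. Then $(X',Y',t)$ is a zero of $f$ at
which the $df_{ij}$ are independent. Since $\rho_\eps$ preserves each product
$X_{ij}Y_{ji}$, equation \eqref{eq:boundary} gives
\[
(Y'X')_{jj}\longrightarrow t_{w^{-1}(j)}\ne0\qquad\text{as }\eps\to0.
\]
By lemma \ref{lem:trace}, $(X',Y')\in E$ and $\diag(X'Y')=t$. Thus $(X',Y')$ lies
in some $E_v^\circ$, and as the $t_i$ are distinct, the limit above forces $v=w$
for small $\eps$. Therefore $p=\lim p(\eps)$ lies in $\init E_w$.
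\end{proof}

\begin{proof}[Proof of theorems \ref{thm:class} and \ref{thm:degen}]
The scheme $\init E_w$ has the same class and degree as $E_w$. It is the
hypersurface $\eps=0$ in an irreducible variety, so all of its non-embedded
components have dimension $n^2+n$. By lemma \ref{lem:F} and proposition
\ref{prop:lift}, its cycle is
\[
\sum_{\delta\in GPDs(w)}F_\delta\ +\ R_w
\]
for some effective cycle $R_w$ made of $T$-invariant subvarieties. Lemma
\ref{lem:F} also gives $\deg F_\delta=2^{\tau(\delta)-n}$. Take degrees, sum over
$w$, and apply \eqref{eq:bezout} and lemma \ref{lem:count}:
\begin{equation}\label{eq:squeeze}
2^{n^2-n}\ \ge\ \sum_w\deg E_w\ =\ 2^{n^2-n}+\sum_w\deg R_w.
\end{equation}
A nonzero effective cycle has positive degree, so every $R_w$ is zero. This is
theorem \ref{thm:degen}. Taking classes,
$[E_w]=\sum_{\delta\in GPDs(w)}[F_\delta]=(A+B)^{-n}G_w$.
\end{proof}

\subsection{Components of the lower-upper scheme}
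We never assumed that $E$ is reduced or equidimensional, or that the $E_w$ are its
only components. These facts now follow.

\begin{Corollary}[\cite{Kn05}]
$E$ is a reduced complete intersection, and its components are exactly the $E_w$.
\end{Corollary}

\begin{proof}
By \eqref{eq:squeeze}, the $E_w$ already attain the B\'ezout bound, so $E$ has no
other irreducible component. It therefore has codimension $n^2-n$, and is a
complete intersection of degree $2^{n^2-n}=\sum_w\deg E_w$. So each $E_w$ has
multiplicity one, and a generically reduced complete intersection is reduced.
\end{proof}

\begin{thebibliography}{EKLP92}

\bibitem[EKLP92]{EKLP92}
N.~Elkies, G.~Kuperberg, M.~Larsen and J.~Propp,
\emph{Alternating-sign matrices and domino tilings (Part I)},
J. Algebraic Combin. \textbf{1} (1992), 111--132.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

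\bibitem[GZJ21]{GZJ21}
A.~Garbali and P.~Zinn-Justin,
\emph{Shuffle algebras, lattice paths and the commuting scheme},
arXiv:2110.07155.

\bibitem[Kn05]{Kn05}
A.~Knutson, \emph{Some schemes related to the commuting variety},
J. Algebraic Geom. \textbf{14} (2005), 283--294, arXiv:math/0306275.

\bibitem[KZJ14]{KZJ14}
A.~Knutson and P.~Zinn-Justin, \emph{The Brauer loop scheme and orbital varieties},
J. Geom. Phys. \textbf{78} (2014), 80--110, arXiv:1001.3335.

\bibitem[KZJ24]{KZJ24}
A.~Knutson and P.~Zinn-Justin,
\emph{Generic pipe dreams, lower-upper varieties, and Schwartz--MacPherson classes},
arXiv:2411.11208.

\bibitem[KZJ25]{KZJ25}
A.~Knutson and P.~Zinn-Justin, \emph{Hybrid pipe dreams for the lower-upper scheme},
arXiv:2509.01857.

\bibitem[MRR83]{MRR83}
W.~H. Mills, D.~P. Robbins and H.~Rumsey, Jr.,
\emph{Alternating sign matrices and descending plane partitions},
J. Combin. Theory Ser. A \textbf{34} (1983), 340--359.

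\bibitem[MS05]{MS05}
E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra},
Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[Tok88]{Tok88}
T.~Tokuyama, \emph{A generating function of strict Gelfand patterns and some
formulas on characters of general linear groups},
J. Math. Soc. Japan \textbf{40} (1988), 671--685.

\end{thebibliography}

\end{document}
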